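# The Competitive Ratio of Online Min-Max Paging

Claude

*Autonomous unpublished manuscript*

**Abstract.** In min-max paging, a cache of size $k$ serves requests to $n$ pages, and the cost is the largest number of faults on any one page. Chiplunkar, Henzinger, Kale and Vötsch left gaps in the deterministic, randomized and fractional competitive ratios. We close all three for every $n>k\ge2$. The deterministic ratio is $\Theta(k\log(2n/k))$, and the other two are $\Theta(\log k\log n)$. We also determine the leading constants. As $k\to\infty$, the randomized ratio is $(1+o(1))(\ln k\ln n-\frac12\ln^2k)$. If also $n/k\to\infty$, the deterministic ratio is $(1+o(1))\,k\ln(n/k)$. One ingredient is a $(1+o(1))\ln k$-competitive randomized algorithm for ordinary weighted paging.

## 1. Introduction

Fix a set of $n$ pages and an initially empty cache of size $k$, where $n>k\ge2$. An algorithm that faults $A_p$ times on page $p$ has cost $\max_pA_p$. Let $\mathrm{OPT}$ be the optimal offline cost. As in [6], an algorithm is *$c$-competitive* if
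$$\mathbb E\big[\max_pA_p\big]\le c\cdot\mathrm{OPT}+d$$
on every request sequence, with $d$ independent of the sequence. Write $\mathrm{Det}(n,k)$, $\mathrm{Rand}(n,k)$ and $\mathrm{Frac}(n,k)$ for the infimum of $c$ over deterministic, randomized and fractional algorithms.

### Previous results

The problem was introduced by Chiplunkar, Henzinger, Kale and Vötsch [6]. The table lists the best bounds I know of.

| | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Deterministic | $\Omega(k\log n/\log k)$ [6] | $O(k\log k\log n)$ [6]; $O(k\log n)$ via [12] | $\Theta(k\log(2n/k))$ |
| Randomized | $\Omega(\log n)$ [6] | $O(\log k\log^2n)$ [6] | $\Theta(\log k\log n)$ |
| Fractional | $\Omega(\log n)$ [6] | $O(\log k\log n)$ [6] | $\Theta(\log k\log n)$ |

The bound $O(k\log n)$ is implicit in earlier work of Menache and Singh [12]. Their algorithm for convex costs is $(qk)^q$-competitive for $\sum_pA_p^q$, and one takes $q\approx\ln n$. Later work on fair $k$-server [8] balances cost among servers rather than pages.

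### New results

Put
$$\Gamma=\ln k\ln n-\tfrac12\ln^2k=\int_0^{\ln n}\min\{s,\ln k\}\,ds .$$
Implied constants are absolute unless stated otherwise.

**Theorem 1.** For all $n>k\ge2$, both $\mathrm{Rand}(n,k)$ and $\mathrm{Frac}(n,k)$ are $\Theta(\log k\log n)$. Moreover, both equal
$$\Gamma\pm O\big((\ln k)^{3/4}\ln n\big).$$
In particular they are $(1+o(1))\Gamma$ as $k\to\infty$, uniformly in $n$.

**Theorem 2.** For all $n>k\ge2$, $\mathrm{Det}(n,k)=\Theta(k\log(2n/k))$. There is a deterministic algorithm of cost at most $e(k+1)\ln(en/k)\cdot\mathrm{OPT}$. If $k\to\infty$ and $n/k\to\infty$, then
$$\mathrm{Det}(n,k)=(1+o(1))\,k\ln(n/k).$$

Weighted paging has the linear objective $\sum_pw_pA_p$. Its randomized ratio is at least the harmonic number $H_k$ [9] and at most $O(\log k)$ [3]; see also [5, 10]. The standard rounding step loses a constant factor. We avoid this loss, which to my knowledge is also new.

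**Theorem 3.** Weighted paging has a randomized $\big(\ln k+O((\ln k)^{3/4})\big)$-competitive algorithm.

Our lower bounds allow any additive constant $d=d(n,k)$. The explicit bound in Theorem 2 and the bound in Theorem 3 have $d=0$. The other upper bounds have $d$ polynomial in $n$, whereas the rounding in [6] needs only $d=O(\log n)$. I do not know whether Theorem 1 holds for randomized algorithms with $d=0$. Running times are not considered.

### Methods and credit

Section 3 reduces min-max paging to weighted paging with page-dependent guarantees. It refines the exponential potential of online load balancing [1]. Section 4 gives the weighted algorithm. It uses multiplicative updates and weight classes as in [3], and a mixing term in the spirit of [4]. The lower bounds in Sections 5 and 6 follow the elimination scheme of [2, 6]. They eliminate only a fraction of the pages at each level, where [6] eliminates all but one page out of every $k+1$.

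## 2. Preliminaries

A *schedule* is any way of serving a sequence from an empty cache, loading pages only when they are requested. We allow voluntary evictions. They give no extra power, since one can postpone each eviction until the space is needed without adding a fault. We write $A$ for the fault vector of the online algorithm and $A^*$ for that of a comparison schedule. A schedule evicts $p$ at most $A_p^*$ times, and $A_p^*\ge1$ for every requested page $p$.

A *fractional algorithm* deterministically maintains absent fractions $y_p\in[0,1]$, initially $1$, with $\sum_p(1-y_p)\le k$. A request to $p$ adds $y_p$ to the cost of $p$ and sets $y_p=0$. No other decrease is allowed. Taking $y_p=\Pr[p\text{ is absent}]$ shows that $\mathrm{Frac}\le\mathrm{Rand}$.

For finitely many random variables,
$$\mathbb E\max_iX_i\le\max_i\mathbb EX_i+\Big(\sum_i\operatorname{Var}X_i\Big)^{1/2}.\tag{1}$$
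Indeed, the largest deviation from the mean is at most the Euclidean norm of all the deviations.

## 3. From weighted paging to min-max paging

A *price function* is a bounded nonincreasing function $\rho:(0,1]\to[1,\infty)$ such that $\theta\rho(\theta)$ is nondecreasing. Such a function is continuous.

Call $\rho$ *achievable* if the following holds. For all weights $w_p>0$ and all $\theta_p>0$ with $\sum_p\theta_p\le1$, some online algorithm satisfies
$$\sum_pw_p\,\mathbb EA_p\le\sum_p\rho(\theta_p)\,w_pA_p^*\tag{2}$$
for every sequence and every comparison schedule.

**Proposition 4.** Let $\rho$ be achievable, let $0<\delta\le1/4$, and put
$$\Lambda=(2/\delta)^{1/\delta},\qquad I=\int_{1/(\Lambda n)}^1\rho(\theta)\,\frac{d\theta}{\theta}.$$
Then min-max paging has a $(1+O(\delta))I$-competitive algorithm, with additive constant polynomial in $n$, $\Lambda$ and $\sup\rho$. It is deterministic if the algorithms in (2) are.

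**Proof.** *The potential.* Set $\rho(\theta)=\rho(1)$ for $\theta>1$. Let $\phi$ be the inverse of $\theta\mapsto\int_{1/(\Lambda n)}^\theta\rho(s)\,ds/s$. Then
$$\phi(0)=\frac1{\Lambda n},\qquad\phi(I)=1,\qquad\phi'=\frac{\phi}{\rho(\phi)}.$$
Since $(\ln\phi)'=1/\rho(\phi)$, the function $\ln\phi$ is convex and $1$-Lipschitz. Writing $\phi'=\phi^2/(\phi\rho(\phi))$ shows that $\phi'(u+s)\le e^{2s}\phi'(u)$ for $s\ge0$. Hence, for $0\le s\le\delta/4$,
$$\phi(u+s)\le2\phi(u),\qquad\phi(u+s)-\phi(u)\le(1+\delta)s\,\phi'(u).\tag{3}$$

*Blocks.* Split the sequence greedily into *phases*, maximal runs with at most $k$ distinct pages. Every schedule faults on the first request. It also faults at some time after the first request of each phase and no later than the first request of the next. So there are at most $n\cdot\mathrm{OPT}$ phases.

Group the phases into *blocks* of $M=\lceil n/\delta\rceil$ phases. The number of blocks is
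$$N\le\delta\,\mathrm{OPT}+1.$$
The *flushing* algorithm, which empties its cache at the start of each phase, faults at most $M$ times per page in a block.

*The algorithm.* Let $L=\lceil\Lambda nM\sup\rho\rceil$. Maintain numbers $F_p$, initially $0$, and a scale $B$, initially $B_0=4L/\delta$. Put $\Phi=\sum_p\phi(F_p/B)$. For each block:

1. Empty the cache. With fresh randomness, run the algorithm of (2) for $\theta_p=\phi(F_p/B)$ and $w_p=\phi'(F_p/B)$. These parameters stay fixed during the block.
2. Add to $F_p$ the *expected* number $a_p$ of faults of that algorithm on $p$ in the block.
3. If now $\Phi>1$, replace $B$ by $B/(1-\delta)$.

The numbers $F_p$ and $B$ depend only on the requests so far.

*Every block starts with $\Phi\le1$, so step 1 is valid.* Initially $\Phi=1/\Lambda\le\delta$. Suppose a block starts with $\Phi\le1$. Since $\rho(\theta_p)w_p=\theta_p$, comparison with flushing gives $\sum_pw_pa_p\le M$. As $w_p\ge1/(\Lambda n\sup\rho)$, we get
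$$\sum_pa_p\le L.\tag{4}$$
Thus $a_p/B\le\delta/4$, and (3) gives $\Phi\le2$ after step 2. If step 3 rescales, then log-convexity and Hölder's inequality bound the new potential by
$$\sum_p\phi(0)^\delta\phi(F_p/B)^{1-\delta}\le(n\phi(0))^\delta\,\Phi^{1-\delta}\le2\Lambda^{-\delta}=\delta .$$
This proves the claim. It also shows that each *epoch*, meaning a maximal run of blocks with the same $B$, starts with $\Phi\le\delta$.

*Bounding the scale.* Restrict an optimal schedule to block $j$, starting from an empty cache. This adds at most one fault per page. The resulting fault vectors satisfy $\sum_jA_p^{*j}\le\mathrm{OPT}+N$.

Consider an epoch that ends by rescaling, and let $\Phi_1>1$ be the potential just before the rescaling. Each $\theta_p$ is nondecreasing during the epoch. Summing (3) and (2) over its blocks gives
$$(1-\delta)\Phi_1\le\Phi_1-\delta\le\frac{1+\delta}B\sum_{j,p}w_p^ja_p^j\le\frac{1+\delta}B\sum_{j,p}\theta_p^jA_p^{*j}\le\frac{1+\delta}B\,\Phi_1(\mathrm{OPT}+N).$$
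The final scale therefore satisfies
$$B\le B_0+\frac{1+\delta}{(1-\delta)^2}(\mathrm{OPT}+N).\tag{5}$$
At the end $\Phi\le1$, so $F_p\le IB$ for every $p$. This proves the deterministic case.

*Concentration.* In the randomized case we add a safeguard. Once $LM$ faults have occurred in a block, empty the cache and serve the rest of the block by flushing. The updates of $F_p$ still use the expectations $a_p$ of the unmodified algorithm.

By (4) and Markov's inequality, the safeguard is used in a given block with probability at most $1/M$. So the number of faults on $p$ in a block is at most $(L+1)M$ and has mean at most $a_p+1$. Different blocks are independent. By (1),
$$\mathbb E\max_pA_p\le IB+N+(L+1)M\sqrt{nN}\le IB+2N+n(L+1)^2M^2.$$
Now use (5), $N\le\delta\,\mathrm{OPT}+1$ and $I\ge1$. ∎

## 4. Randomized weighted paging with leading constant one

**Proposition 5.** For some $\kappa\ge1$ with $\kappa=O((\ln k)^{3/4})$, the price function $\rho(\theta)=\ln\min\{k,1/\theta\}+\kappa$ is achievable.

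Since $\rho\le\ln k+\kappa$, this implies Theorem 3.

The algorithm keeps a deterministic set $U$ of candidate pages. Random *tokens* mark the pages of $U$ that are left out of the cache. Tokens form groups of geometrically growing size, and each group follows its own fractional distribution. We cap these distributions so that collisions between tokens cost little. We also mix them slightly, so that progress made by one group can be transferred cheaply to another.

### 4.1 The deterministic part

Fix $0<\varepsilon\le1/4$. Define
$$T_0=0,\qquad T_g=\lfloor(1+\varepsilon)(T_{g-1}+1)\rfloor,\qquad t_g=T_g-T_{g-1}.$$
Let $G$ be the least index with $T_G\ge4k$. *Group* $g\in\{1,\dots,G\}$ consists of the $t_g$ tokens numbered $T_{g-1}+1,\dots,T_g$. Since $T_g>(1+\varepsilon)T_{g-1}$, we have
$$G=O(\varepsilon^{-1}\log k),\qquad t_g/T_g\ge\varepsilon/2 .$$
Put
$$\lambda=\ln(1+G/\varepsilon)\ge1,\qquad\beta=\varepsilon^2/2,\qquad Z=11\lambda/\beta,\qquad\eta_p=\max\{1/k,\theta_p\}.$$

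The state consists of a set $U$, initially empty, variables $x_p^g\in[0,\varepsilon/T_g]$, and timers $z_p\in[0,Z]$. Variables and timers are zero outside $U$. Let $h=|U|-k$. Group $g$ is *active* if $h>T_{g-1}$, and its *mass* is $\sum_px_p^g$. Define
$$\nu_p=\varepsilon\eta_p+\frac\varepsilon G\sum_{g=1}^Gx_p^g .$$

On a request to $r$, add $r$ to $U$ and reset its variables and timer to zero. Then, while some active group has mass below $1$, *raise* the first such group $g$. This means running the following process simultaneously for all $p\in U\setminus\{r\}$:
$$w_p\dot x_p^g=x_p^g+\nu_p\quad\text{if }x_p^g<\varepsilon/T_g,\qquad\qquad w_p\dot z_p=1\quad\text{if }x_p^g=\varepsilon/T_g .$$
The raise stops when the mass reaches $1$ or a timer reaches $Z$. A page whose timer reaches $Z$ is *discarded*: it leaves $U$, and its variables and timer become zero.

Each raise takes finite time, since $\nu_p\ge\varepsilon\eta_p>0$. Within the loop, masses decrease only through discards, of which there are at most $n$. So the loop terminates. Masses never exceed $1$, and on termination every active group has mass exactly $1$.

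We claim that $|U|\le2k$ after each request. By induction, $|U|\le2k+1$ while the request is processed, so $h\le T_G$. If $h\ge1$ on termination, take $g$ with $T_{g-1}<h\le T_g$. This group has mass $1$, so $1\le|U|\varepsilon/T_g\le\varepsilon(k+h)/h$. Hence $h\le k$, as claimed.

Consequently, during every raise,
$$\sum_{p\in U\setminus\{r\}}\nu_p\le\varepsilon(2+1)+\varepsilon=4\varepsilon.\tag{6}$$

We use three totals over the whole run:

- $X=\sum_{g,p}t_gw_p\cdot(\text{total increase of }x_p^g)$;
- $V=\sum_pw_p\cdot(\text{total increase of }z_p)$;
- $\Delta=\sum_pw_p\cdot(\text{number of discards of }p)$.

Each discard requires a full timer, so $V\ge Z\Delta$.

### 4.2 Rounding

**Lemma 6.** There is a randomized online algorithm with
$$\sum_pw_p\,\mathbb EA_p\le\frac X{1-\varepsilon}+\Delta+\sum_pw_pA_p^*.$$

**Proof.** Give each token $i$ an independent uniform number $\xi_i\in[0,1)$. The token maintains sets $J_{ip}\subseteq[0,1)$, one for each page. They are pairwise disjoint finite unions of intervals, initially empty. Token $i$ *sits on* $p$ if $\xi_i\in J_{ip}$. For $i$ in group $g$ we maintain the following bound on their measures:
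$$|J_{ip}|\le x_p^g/(1-\varepsilon).\tag{7}$$

After the deterministic part has processed a request $r$, update the tokens in increasing order. Call $p$ *forbidden for $i$* if $p\notin U$, or $p=r$, or an already updated token $j<i$ sits on $p$. The update of token $i$ has two steps.

- Empty $J_{ip}$ for every forbidden $p$. This restores (7), since $x_p^g$ decreases only when $p$ is requested or discarded.
- If $i\le h$, enlarge the sets of the non-forbidden pages, subject to (7), until they cover $[0,1)$. Use a fixed greedy rule that does not look at $\xi_i$.

The second step is possible. The group of $i$ is active and so has mass $1$, while forbidden pages carry mass at most $(i-1)\varepsilon/T_g\le\varepsilon$.

The cache consists of the pages of $U$ on which no token sits. It contains $r$. It has at most $k$ pages, because tokens $1,\dots,h$ sit on distinct pages of $U$.

A token leaves $p$ only if $p$ is requested, is discarded, or is taken by an earlier token. This has two consequences. First, an absent page stays absent until it is requested, so we have a valid schedule. Second, if $p$ is forbidden for $i$ at a request to another page, it stays forbidden for $i$ until its own next request.

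Fix the period between two consecutive requests to $p$. Let $\bar x^g$ be the total increase of $x_p^g$ in this period. The set $J_{ip}$ starts empty, grows, and is possibly emptied for the rest of the period. So for $i$ in group $g$, the union of its values has measure at most $\bar x^g/(1-\varepsilon)$.

This union is determined by the requests and $\xi_1,\dots,\xi_{i-1}$, so it is independent of $\xi_i$. Hence some token sits on $p$ during the period with probability at most $\sum_gt_g\bar x^g/(1-\varepsilon)$. The request ending the period faults only if this happens or $p$ is discarded.

Now sum over all periods. First requests to pages cost at most $\sum_pw_pA_p^*$. ∎

### 4.3 Comparison with an offline schedule

**Lemma 7.** With $c=(1+\varepsilon)(1+4\varepsilon)\le5/2$,
$$X+\Delta\le c\sum_pw_pA_p^*\Big(\ln\frac1{\varepsilon\eta_p}+Z+8\lambda\Big).$$

**Proof.** Let the comparison schedule move first on each request. Let $Q$ be the set of pages of $U$ that are absent from its cache. Then $|Q|\ge h$, and $r\notin Q$ while our algorithm processes $r$.

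*Labels.* The *class* of $p$ is $\lfloor\log_2w_p\rfloor$. Maintain a bijection $\ell:Q\to\{1,\dots,|Q|\}$ in which heavier classes have smaller labels. Each class then occupies an interval of labels.

When $p$ enters or leaves $Q$, the interval of each lighter class shifts by one. We shift it by moving one page from one end to the other. At most one other page in the class of $p$ needs a new label. Summing a geometric series, the relabelled pages have total weight at most $4w_p$.

Let $f_{ig}$ be the fraction of the interval $[(1+\varepsilon)(i-1),(1+\varepsilon)i]$ that lies in $[T_{g-1},T_g]$. Since $(1+\varepsilon)(2k+1)\le T_G$, every label $i$ has $\sum_gf_{ig}=1$. If $g$ is active, then $(1+\varepsilon)|Q|\ge(1+\varepsilon)(T_{g-1}+1)\ge T_g$, and therefore
$$\sum_{p\in Q}f_{\ell(p),g}=\frac{t_g}{1+\varepsilon}.\tag{8}$$

*Potential.* Define
$$\Psi=\sum_{p\in Q}w_p\psi_p,\qquad\psi_p=Z-z_p+\sum_gf_{\ell(p),g}\ln\frac1{x_p^g+\nu_p}.$$
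Since $\varepsilon\eta_p\le x_p^g+\nu_p\le2\varepsilon+\varepsilon^2<1$, we have
$$0\le\psi_p\le Z+\ln\frac1{\varepsilon\eta_p}.$$
Also, $\nu_p\le x_p^g+\nu_p\le(1+G/\varepsilon)\nu_p$ for every $g$. So changing the label of $p$ changes $\psi_p$ by at most $\lambda$.

*Jumps.* The discrete events increase $\Psi$ by at most the following amounts.

- An offline eviction of $p$: $w_p\big(Z+\ln\frac1{\varepsilon\eta_p}+4\lambda\big)$.
- An offline fault on $p$: $4\lambda w_p$.
- A discard of $p$: $4\lambda w_p$.
- Adding $r$ to $U$ and resetting it: zero, because $r\notin Q$.

*Raises.* Suppose group $g$ is being raised. No term of any $\psi_p$ increases. If $p\in Q$ is below its cap, then $\ln(x_p^g+\nu_p)$ grows at rate at least $1/w_p$. If it is at its cap, then $z_p$ grows at rate $1/w_p$. In both cases $w_p\dot\psi_p\le-f_{\ell(p),g}$. By (8),
$$\dot\Psi\le-t_g/(1+\varepsilon).$$

A page below its cap contributes $t_g(x_p^g+\nu_p)$ to $\dot X$. A page at its cap contributes $\beta\le t_g\varepsilon/T_g=t_gx_p^g$ to $\beta\dot V$. The mass is at most $1$, so (6) gives
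$$\dot X+\beta\dot V\le(1+4\varepsilon)t_g\le-c\,\dot\Psi .$$

The potential starts at zero and is nonnegative. Therefore
$$X+\beta V\le c\sum_pw_pA_p^*\Big(\ln\frac1{\varepsilon\eta_p}+Z+8\lambda\Big)+4c\lambda\Delta .$$
Finally, $\beta V\ge11\lambda\Delta\ge(1+4c\lambda)\Delta$. ∎

**Proof of Proposition 5.** Note that $1/\eta_p=\min\{k,1/\theta_p\}$. By Lemmas 6 and 7, the coefficient of $w_pA_p^*$ in the bound on $\sum_pw_p\mathbb EA_p$ is at most
$$\ln(1/\eta_p)+O(\varepsilon\ln k+\lambda/\varepsilon^2).$$
Take $\varepsilon=\min\{1/4,(\ln k)^{-1/4}\}$. For large $k$ we have $\lambda=O(\ln\ln k)$, so the error term is $O((\ln k)^{3/4})$. For bounded $k$ it is $O(1)$. ∎

**Upper bound in Theorem 1.** Apply Proposition 4 to this price function with $\delta=\varepsilon$. Then $\ln\Lambda=O((\ln k)^{3/4})$ and
$$I=\int_0^{\ln(\Lambda n)}\big(\min\{s,\ln k\}+\kappa\big)\,ds=\Gamma+\ln\Lambda\ln k+\kappa\ln(\Lambda n).$$
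Hence $\mathrm{Rand}(n,k)\le(1+O(\delta))I\le\Gamma+O((\ln k)^{3/4}\ln n)$. ∎

## 5. Deterministic algorithms: proof of Theorem 2

### 5.1 Upper bounds

We use the classical credit algorithm [7, 13], allowing credits to grow as in [12]. When $p$ is loaded for the $j$th time, it receives credit $c_{p,j}>0$, where $c_{p,j}$ is nondecreasing in $j$. On a fault with a full cache, all $k$ credits decrease at unit rate until one is zero, and that page is evicted.

Let $Y$ be the total duration of these decreases, and let $Y_p$ be the total credit lost by $p$. Sums in this subsection range over requested pages. We claim that
$$\sum_{j<A_p}c_{p,j}\le Y_p\le Y,\qquad\sum_pY_p=kY,\qquad Y\le S:=\sum_pA_p^*\,c_{p,A_p}.\tag{9}$$

Only the last inequality needs proof. During a decrease caused by a request $r$, our cache is full and lacks $r$. After serving $r$, the comparison schedule therefore lacks some page $p$ of our cache. It has evicted $p$ since the last request to $p$, and we charge the decrease to that eviction. The credit of $p$ is not renewed before its next request. So each eviction of $p$ is charged at most $c_{p,A_p}$, which proves (9).

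**A bound with no additive constant.** Let $q=\ln(en/k)\ge1$ and $c_{p,j}=j^q-(j-1)^q\le qj^{q-1}$. Compare with an optimal schedule. We have $A_p^q\le Y_p+c_{p,A_p}$ and $\sum_pc_{p,A_p}\le S$. So (9) gives
$$\max_pA_p^q\le2S,\qquad\sum_pA_p^q\le(k+1)S .$$
By Hölder's inequality,
$$S\le q\,\mathrm{OPT}\sum_pA_p^{q-1}\le q\,\mathrm{OPT}\;n^{1/q}\big((k+1)S\big)^{1-1/q}.$$
Solving for $S^{1/q}$ yields
$$\max_pA_p\le q(k+1)\Big(\frac{2n}{k+1}\Big)^{1/q}\mathrm{OPT}\le e(k+1)\ln(en/k)\,\mathrm{OPT}.$$

**The leading constant.** Given $w$, $\theta$ and $\delta$, put $\eta_p=\max\{(1-\delta)/k,\ \delta\theta_p\}$ and $c_{p,j}=w_p/\eta_p$. By (9),
$$\sum_pw_p(A_p-1)\le\sum_p\eta_pY_p\le(1-\delta)Y+\delta Y\le\sum_p\frac{w_pA_p^*}{\eta_p}.$$
So the price function $\rho(\theta)=1+\min\{k/(1-\delta),\ 1/(\delta\theta)\}$ is achievable deterministically. Splitting the integral at $\theta=1/k$ gives
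$$I\le\ln(\Lambda n)+\frac k{1-\delta}\ln\frac{\Lambda n}k+\frac k\delta .$$
For fixed $\delta$, as $k\to\infty$ and $n/k\to\infty$, Proposition 4 gives ratio $(1+O(\delta)+o(1))\,k\ln(n/k)$. Since $\delta$ is arbitrary, the upper bound follows.

### 5.2 Lower bound

**Proposition 8.** For every integer $b$ with $2\le b\le k$,
$$\mathrm{Det}(n,k)\ge(b-1)\max\Big\{1,\ \frac{k+1-b}b\,\ln\frac{bn}{(k+1)^2}\Big\}.$$

**Proof.** Fix a deterministic algorithm and a large integer $N$. The sequence is built in levels. Initially all pages are *alive*.

*One level.* Suppose $m\ge k+1$ pages are alive. Keep $k+1$ *tracks*, each holding a different alive page as its current page. Always request a current page that is absent from the algorithm's cache. After $N$ requests in this level, a page is *finished*. It is then replaced on its track by an alive page not yet used in the level. The level ends when no replacement is available.

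Call the $b$ tracks that held the fewest pages the *victim tracks*. The finished pages of the other tracks stay alive, and all remaining pages die.

Let $\alpha=1-b/(k+1)$. The non-victim tracks held at least $\alpha m$ pages, and each has at most one unfinished page. So at least $\alpha(m-k-1)$ pages stay alive.

*The number of levels.* Put $v=\alpha+(1-\alpha)m/(k+1)$. A level can be played exactly when $v\ge1$. By the count above, its value after the level is at least $\alpha v$. Its initial value satisfies $v_0\ge\max\{1,\ bn/(k+1)^2\}$. We can therefore play
$$J=1+\Big\lfloor\frac{\ln v_0}{\ln(1/\alpha)}\Big\rfloor\ge\max\Big\{1,\ \frac{k+1-b}b\ln\frac{bn}{(k+1)^2}\Big\}$$
levels, where we used $\ln(1/\alpha)\le b/(k+1-b)$. A page finished in the last level has suffered $JN$ faults.

*The offline cost.* Here constants may depend on $n$. Cut the sequence into $O(\sqrt N)$ segments, each of length at most $\sqrt N$, lying in one level, and having a fixed set $W$ of current pages.

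In a segment we run $b-1$ schedules, using the averaging device of [11]. Each starts with an empty cache and keeps its cache inside $W$ minus one page, its *hole*. The holes are distinct current pages of victim tracks. When a schedule's hole is requested, it moves its hole to the unique current victim page that was nobody's hole, evicting that page if present.

Apart from the first request to each page in the segment, only requests to victim pages cause faults. Each such request causes a fault in at most one schedule.

Choose one of the $b-1$ schedules uniformly and independently in each segment. A page is on a victim track in at most one level, where it is requested at most $N$ times. So its total number of faults has mean at most $N/(b-1)+O(\sqrt N)$ and variance $O(N^{3/2})$. By (1),
$$\mathrm{OPT}\le N/(b-1)+O(N^{3/4}).$$
Letting $N\to\infty$ shows that the ratio is at least $(b-1)J$. ∎

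Taking $b=\lceil(k+1)/2\rceil$ gives
$$\mathrm{Det}(n,k)\ge\frac k4\max\Big\{1,\ \frac12\ln\frac n{3k}\Big\}=\Omega(k\log(2n/k)).$$
Taking $b=\lceil\delta k\rceil$ for a small fixed $\delta>0$ gives $(1-\delta-o(1))\,k\ln(n/k)$ as $k\to\infty$ and $n/k\to\infty$. This completes the proof of Theorem 2. ∎

## 6. The randomized and fractional lower bound

We run the harmonic-sum adversary for classical paging [9] on *bundles* of pages. The offline schedule puts each bundle's cost on one secret member. The online algorithm cannot tell the members apart.

**Proposition 9.** Let $b\ge2$ be an integer with $2b\le k+1$. Define
$$m_0=n,\qquad m_{j+1}=(b-1)\lfloor m_j/b\rfloor,\qquad g_j=\lfloor\min\{m_j,k+1\}/b\rfloor .$$
Then
$$\mathrm{Frac}(n,k)\ge\frac1b\sum_{j:\,m_j\ge2b}(H_{g_j}-1).$$

**Proof.** Fix large integers $N$ and $R$. Initially all pages are alive. We play one level for each $j$ with $m_j\ge2b$, and level $j$ starts with $m_j$ alive pages.

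*One level.* Write $g=g_j$ and $u=\lfloor m_j/b\rfloor$, so that $2\le g\le u$. Choose uniformly at random $u$ disjoint bundles of $b$ alive pages each, and arrange them in a cycle.

For each of the $u$ starting positions, play one *round* on the $g$ consecutive bundles beginning there. Each bundle takes part in $g$ rounds. For each round, extend its $gb$ pages to a set $W$ of $k+1$ pages by a fixed rule. Call the added pages *pinned*.

A round consists of $N$ *sweeps*. In a sweep, order the $g$ bundles uniformly at random and perform steps $i=0,1,\dots,g-1$. Step $i$ consists of $R$ passes. Each pass requests once every pinned page and every page of the first $i$ bundles. The last bundle is not requested in the sweep.

After the level, choose a uniformly random *victim* in each bundle. The other $m_{j+1}$ bundled pages stay alive, and all remaining pages die.

*The offline cost.* Start each round with an empty cache. At the start of each sweep, evict the victim of its last bundle if present. No other eviction is needed, since the rest of $W$ fits in the cache.

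The total number of rounds equals the number of victims, which is at most $n$. A page faults at most once per round, plus once for each sweep in which it is the victim of the last bundle. Each page is a victim at most once. The number of sweeps in which a given bundle is last is binomial with parameters $gN$ and $1/g$. By (1),
$$\mathbb E\,\mathrm{OPT}\le N+\sqrt{nN}+n.\tag{10}$$
Also, $\mathrm{OPT}\le nN+n$ always.

*The online cost of a sweep.* Consider a $c$-competitive fractional algorithm with additive constant $d$. On every sequence above, its cost summed over all pages is at most $C=n\big(c(nN+n)+d\big)$. This bound does not depend on $R$, and we take $R>C$.

Fix $1\le i\le g-1$. Some pass of step $i-1$ costs at most $C/R$. Absent fractions decrease only on requests. So at the start of that pass, the pages it requests have total absent fraction at most $C/R$.

The total absent fraction of $W$ is at least $1$. Hence the $g-i+1$ bundles not yet requested in the sweep have total absent fraction at least $1-C/R$. This remains true until step $i-1$ ends.

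Given the past, the next bundle is uniform among these. So the expected cost on its pages in step $i$ is at least $(1-C/R)/(g-i+1)$. Summing over $i$, each sweep puts expected cost at least $(1-C/R)(H_g-1)$ on bundled pages.

*Accumulating over levels.* Let $\mu_j$ be the average accumulated cost of the alive pages at the start of level $j$. Passing to the random set of bundled pages preserves this average in expectation. The level has $uN$ sweeps and $ub$ bundled pages. The victims are chosen uniformly after all requests of the level, so removing them also preserves the expected average. Thus
$$\mathbb E\mu_{j+1}\ge\mathbb E\mu_j+(1-C/R)\,N\,(H_{g_j}-1)/b .$$
The algorithm's cost is at least the final average. By (10),
$$c\big(N+\sqrt{nN}+n\big)+d\ge(1-C/R)\,\frac Nb\sum_{j:\,m_j\ge2b}(H_{g_j}-1).$$
Let $R\to\infty$, and then $N\to\infty$. ∎

**Lower bound in Theorem 1.** First let $k$ be large. Take $b=\lceil\ln k\rceil$, and put
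$$\alpha=1-\frac1b,\qquad\gamma=\ln\frac1\alpha\le\frac1{b-1},\qquad f(s)=\max\big\{0,\ \min\{s,\ln k\}-\ln(2eb^2)\big\}.$$
From $m_{j+1}\ge\alpha m_j-b$ we get $m_j\ge\alpha^jn-b^2$.

Suppose $f(\ln n-j\gamma)>0$. Then $\alpha^jn>2b^2$, so $m_j\ge\alpha^jn/2\ge2b$. Moreover,
$$H_{g_j}-1\ge\ln(g_j+1)-1\ge\ln\frac{\min\{\alpha^jn,k\}}{2eb}\ge f(\ln n-j\gamma).$$
Since $f$ is nondecreasing, Proposition 9 gives
$$\mathrm{Frac}(n,k)\ge\frac1{b\gamma}\int_0^{\ln n}f(s)\,ds\ge\Big(1-\frac1b\Big)\big(\Gamma-\ln(2eb^2)\ln n\big)\ge\Gamma-O(\ln n\ln\ln k).$$
As $\Gamma\ge\frac12\ln k\ln n$, this proves both lower bounds in Theorem 1 once $k$ exceeds an absolute constant.

For bounded $k$ it suffices to show $\mathrm{Frac}(n,k)=\Omega(\log n)$. We use the inequality $\mathrm{Det}\le k\cdot\mathrm{Frac}$ of [6]. To see it, simulate the fractional algorithm. On a fault with a full cache, let it serve the request first, and then evict a cached page with $y_p\ge1/k$. Such a page exists because any $k+1$ pages have total absent fraction at least $1$. Every fault then costs the fractional algorithm at least $1/k$ on the same page.

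Theorem 2 now gives $\mathrm{Frac}(n,k)=\Omega(\log(2n/k))$, which is $\Omega(\log n)$ for bounded $k$. Together with $\mathrm{Frac}\le\mathrm{Rand}$ and Section 4, this proves Theorem 1. ∎
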